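\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,yhmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{setup}[defn]{Hypothesis}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Xw}{\bX_w(\cT)}
\newcommand{\wD}{\wideparen{\cD}}
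\newcommand{\wotimes}[1]{\underset{#1}{\wideparen{\otimes}}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Loc}{Loc}
\let\leq=\leqslant
\let\geq=\geqslant

\begin{document}

\title[The Ardakov--Schmidt irreducibility theorem]{A short proof of the Ardakov--Schmidt irreducibility theorem for equivariant $\cD$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ardakov and Schmidt on the simplicity of geometrically induced equivariant $\cD$-modules. The proof is an imprimitivity argument, and it shows that several hypotheses of the theorem can be omitted.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix a complete non-archimedean field $K$ of mixed characteristic $(0,p)$, a connected smooth rigid $K$-analytic space $\bX$, and a compact $p$-adic Lie group $G$ acting continuously on $\bX$. To these data Ardakov \cite{EqDCap} attaches the abelian category $\cC_{\bX/G}$ of coadmissible equivariant $\cD$-modules. On flag varieties, its simple objects give rise to irreducible locally analytic representations. A natural source of objects is the geometric induction functor
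\[\ind_P^G:\cC_{\bX/P}\longrightarrow\cC_{\bX/G}\]
of \cite{Ind}, defined for every closed subgroup $P$ of $G$.

\vskip5pt

Suppose that $P$ is the stabilizer $G_\bY$ of a Zariski closed subset $\bY$, and write $\cC^\bY_{\bX/P}$ for the category of objects of $\cC_{\bX/P}$ that vanish outside $\bY$. When distinct translates of $\bY$ are disjoint, the induction equivalence of \cite{Ind} shows, under mild assumptions, that simple objects of $\cC^\bY_{\bX/P}$ induce to simple objects. Ardakov and Schmidt \cite{AS} obtained an irreducibility theorem in which the translates are allowed to meet. The purpose of this paper is to give a simpler proof of it.

\subsection{The irreducibility theorem}
Let $\Xw$ be the basis of affinoids recalled in \S\ref{Recall}. Following \cite{AS}, an object $\cN\in\cC^\bY_{\bX/P}$ is \emph{locally simple} if $\cN_{|\bU}$ is simple in $\cC_{\bU/P_\bU}$ for all connected $\bU\in\Xw$ whose intersection with $\bY$ is non-empty and connected. Weak holonomicity is understood in the sense of Schmidt and Vu \cite{SV}. As in \cite[Theorem 4.3.14]{AS}, we assume in the three theorems below that Bernstein's inequality holds in $\cC_{\bX/G}$.

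\begin{MainThm}\label{A}
Let $\bY\subseteq\bX$ be Zariski closed and connected, and let $P=G_\bY$. Assume that some Zariski closed $\bZ\subseteq\bY$ with $\dim\bZ<\dim\bY$ satisfies
\begin{equation}\label{selfint}
g\bY\cap h\bY\subseteq G\bZ\quad\text{for all }g,h\in G\text{ with }g\bY\neq h\bY.
\end{equation}
Then $\ind_P^G\cN$ is simple in $\cC_{\bX/G}$ for every weakly holonomic, locally simple $\cN\in\cC^\bY_{\bX/P}$.
\end{MainThm}

The proof is completed in \S\ref{ProofA}. This statement contains the main result of \cite{AS}, namely Theorem C there, whose precise form is \cite[Theorem 4.3.14]{AS}. That result assumes in addition that $\bY\setminus G\bZ$ is connected, that the local stabilizer condition (LSC) holds, that Bernstein's inequality holds in $\cC_{\bX/P}$, and that the dual of $\cN$ is locally simple.

\subsection{A criterion on a single affinoid}
We deduce Theorem \ref{A} from the fact that it is enough for the translates of $\bY$ to be disjoint on one affinoid.

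\begin{MainThm}\label{B}
Let $P$ be a closed subgroup of $G$ preserving a Zariski closed subset $\bY$, and let $\cN\in\cC^\bY_{\bX/P}$ be simple and weakly holonomic. Assume that there is $\bV\in\Xw$ such that $\cN(\bV)\neq0$ and
\begin{equation}\label{disjoint}
\bV\cap s\bY\cap t\bY=\emptyset\quad\text{for all }s,t\in G\text{ with }sP\neq tP.
\end{equation}
Then $\ind_P^G\cN$ is simple in $\cC_{\bX/G}$.
\end{MainThm}

This is Theorem \ref{Criterion}, and the argument runs as follows. Each open and closed subset of $G/P$ defines a projector on $\cM=\ind_P^G\cN$. Since $\cN$ is simple, the only subobjects stable under all projectors are $0$ and $\cM$. For an arbitrary subobject $\cL$, condition \eqref{disjoint} implies that the space $\cL(\bV)$ is stable. Choose subobjects $\cL^-\subseteq\cL\subseteq\cL^+$ which are minimal and maximal among those with the same sections over $\bV$. Being extremal, $\cL^-$ and $\cL^+$ are themselves stable, so each is $0$ or $\cM$. They agree over $\bV$, and hence they are equal.

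\subsection{Irreducible supports}
If $\bY$ is irreducible, then an affinoid which meets $\bY$ and satisfies \eqref{disjoint} always exists. This gives a complement to Theorem \ref{A} with no condition on self-intersections.

\begin{MainThm}\label{C}
Let $\bY\subseteq\bX$ be Zariski closed and irreducible, and let $P=G_\bY$. Let $\cN\in\cC^\bY_{\bX/P}$ be simple and weakly holonomic, with $\cN(\bV)\neq0$ for all $\bV\in\Xw$ that meet $\bY$. Then $\ind_P^G\cN$ is simple in $\cC_{\bX/G}$.
\end{MainThm}

The proof is in \S\ref{ProofC}, which is not needed for Theorem \ref{A}.

\subsection{Relation to earlier work}
The proof in \cite{AS} shows that $\bX\setminus G\bZ$ is admissible open and applies the induction equivalence there. It excludes subobjects supported on $G\bZ$ by a theorem on the local cohomology of induced modules. It then excludes such quotients by proving that induction commutes with side-changing and with duality. We use none of these results. Our $\cD$-module input consists of the foundations in \cite{EqDCap}, the construction of $\ind_P^G$, and the basic properties of weak holonomicity from \cite{SV}, all of which are also used in \cite{AS}.

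\vskip5pt

Two ideas are taken from \cite{AS}: to work away from the self-intersections, and to control quotients by duality. The projectors form a system of imprimitivity in the sense of Mackey \cite{Mackey}, and Proposition \ref{Imprim} is the analogue of a consequence of his imprimitivity theorem; see \cite[2.5.8]{duCloux} for smooth Fr\'echet representations. Its proof decomposes the Banach completions of an induced module into translates, as is done in \cite{OS}, \cite{Ind} and \cite[\S4.2]{AS}. It replaces the induction equivalence, to which it is closely related. The objects $\cL^\pm$ imitate the classical minimal and maximal extensions of a submodule from an open subset. Bode \cite{Bode} has recently proved a Mackey criterion in a different situation, that of locally analytic representations induced from open subgroups.

\section{Some complements on coadmissible equivariant $\cD$-modules}

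Throughout, $K$, $\bX$ and $G$ are as in the introduction, and $\pi\in K$ satisfies $0<|\pi|<1$. Continuity of the action implies that the stabilizer $G_\bU$ of every affinoid subdomain $\bU$ is open \cite[Definition 3.1.8]{EqDCap}. If $\bY$ is Zariski closed, it follows that $G_\bY=\{g\in G:g\bY\subseteq\bY\}$ is closed. Being a closed submonoid of a compact group, it is a subgroup.

\subsection{Recollections}\label{Recall}
Let $M$ be a coadmissible module over a Fr\'echet--Stein algebra $R=\varprojlim R_m$, so that $M=\varprojlim M_m$ with $M_m=R_m\otimes_RM$. We use the following facts from \cite[\S\S2--3]{ST}. Every submodule of the Banach module $M_m$ is closed. A submodule $L\subseteq M$ is coadmissible if and only if it is closed. In that case $L_m$ is the closure of the image of $L$ in $M_m$, and is also the $R_m$-span of that image. Morphisms of coadmissible modules are continuous and have closed image.

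\vskip5pt

The set $\Xw$ consists of the affinoid subdomains $\bU$ such that $\cT(\bU)$ has a free Lie lattice over some affine formal model. It is a basis for $\bX$, closed under passage to affinoid subdomains. An open subgroup of $G_\bU$ is \emph{$\bU$-small} if it preserves such a model and lattice; all sufficiently small open subgroups do. For $\bU\in\Xw$ and $\bU$-small $H$ we need two facts from \cite{EqDCap}.

\begin{enumerate}[label=(F\arabic*)]
\item There is a Fr\'echet--Stein presentation $\wD(\bU,H)=\varprojlim R_m$, where $R_m=A_m\rtimes_{H_m}H$ is a crossed product of a Banach completion $A_m$ of $\cD(\bU)$ with $H/H_m$, and the $H_m$ form a decreasing chain of open normal subgroups of $H$. The image of $\cD(\bU)\rtimes H$ is dense. For a closed subgroup $J\subseteq H$, the chain $J\cap H_m$ gives the presentation $\wD(\bU,J)=\varprojlim D_m$, where $D_m\subseteq R_m$ is the sub-crossed product over $JH_m/H_m$. See \cite[Lemma 3.3.4, Theorem 3.4.8]{EqDCap}.

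\item The functor $\Loc$ is an exact equivalence from coadmissible $\wD(\bU,H)$-modules to $\cC_{\bU/H}$, with quasi-inverse $\Gamma(\bU,-)$. For an affinoid subdomain $\bV\subseteq\bU$ and a $\bV$-small $H'\subseteq H$ one has
\[\Loc(M)(\bV)=\wD(\bV,H')\wotimes{\wD(\bU,H')}M.\]
Kernels and cokernels in $\cC_{\bX/G}$ are those of the underlying sheaves. In particular $\cM_{|\bU}=\Loc(\cM(\bU))$ for $\cM\in\cC_{\bX/G}$, and $\cM\mapsto\cM(\bU)$ is exact. See \cite[Theorem B, \S\S3.5--3.7]{EqDCap}.
\end{enumerate}

An object of $\cC_{\bX/G}$ is \emph{weakly holonomic} if its dimension in the sense of \cite{SV} is at most $\dim\bX$. \emph{Bernstein's inequality} asserts that non-zero objects have dimension at least $\dim\bX$. These notions enter only through the next two facts.\footnote{The paper \cite{SV}, from which both \cite{AS} and we take these notions and facts, is written for discretely valued $K$. No other step of our argument places a condition on $K$.}

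\begin{enumerate}[label=(F\arabic*),start=3]
\item The weakly holonomic objects form a Serre subcategory $\cC^{\rm wh}_{\bX/G}$, and $\ind_P^G$ preserves weak holonomicity \cite[\S5 and Theorem 4]{SV}.

\item If Bernstein's inequality holds in $\cC_{\bX/G}$, then $\cC^{\rm wh}_{\bX/G}$ has a contravariant endofunctor $\mathbb{D}$ with $\mathbb{D}^2\cong\mathrm{id}$ \cite[Theorem 2]{SV}. Up to side-changing, $(\mathbb{D}\cM)(\bU)$ is $\mathrm{Ext}^{\dim\bX}_{\wD(\bU,H)}(\cM(\bU),\wD(\bU,H))$. Consequently $\cM(\bU)=0$ if and only if $(\mathbb{D}\cM)(\bU)=0$.
\end{enumerate}

\subsection{Subobjects with prescribed sections}
Let $\cM\in\cC_{\bX/G}$.

\begin{lem}\label{Sub}
A family of closed $\cD(\bU)$-submodules $\cL(\bU)\subseteq\cM(\bU)$, indexed by $\bU\in\Xw$, is the family of sections of a subobject of $\cM$ if and only if $g\cL(\bU)=\cL(g\bU)$ for all $g$ and $\bU$, and
\begin{equation}\label{coh}
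\cL(\bV)=\overline{\cD(\bV)\cdot\cL(\bU)_{|\bV}}\quad\text{whenever }\bV\subseteq\bU.
\end{equation}
\end{lem}
\begin{proof}
We may assume that the family is $G$-stable. By the density in (F1), $\cL(\bU)$ is then a closed, hence coadmissible, $\wD(\bU,H)$-submodule of $\cM(\bU)$. By (F2), $\Loc(\cL(\bU))$ is a subobject of $\cM_{|\bU}$, and by density again its space of sections over $\bV$ is the right side of \eqref{coh}. So \eqref{coh} says that the family restricts to $\Loc(\cL(\bU))$ on each $\bU$. Subobjects have this property by (F2). Conversely, a family with this property is a subsheaf of $\cM$ on the basis $\Xw$, and its extension to $\bX$ is coadmissible by definition.
\end{proof}

\begin{prop}\label{Extremal}
Assume that Bernstein's inequality holds in $\cC_{\bX/G}$ and that $\cM$ is weakly holonomic. Let $\cL$ be a subobject of $\cM$ and let $\bV\in\Xw$. Among the subobjects of $\cM$ whose space of sections over $\bV$ is $\cL(\bV)$, there are a maximal one $\cL^+\supseteq\cL$ and a minimal one $\cL^-\subseteq\cL$.
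\end{prop}
\begin{proof}
Let $\cL_i$ run over all these subobjects and put $\cL^+(\bU)=\overline{\sum_i\cL_i(\bU)}$. This family is $G$-stable, and it inherits \eqref{coh} from the $\cL_i$ because restriction maps are continuous. Lemma \ref{Sub} gives the subobject $\cL^+$.

By (F3) and (F4), $\cL\mapsto\cL^\perp:=\mathbb{D}(\cM/\cL)$ is an order-reversing bijection from the subobjects of $\cM$ to those of $\mathbb{D}\cM$. If $\cL_1\subseteq\cL_2$, then $\cL_1^\perp/\cL_2^\perp\cong\mathbb{D}(\cL_2/\cL_1)$. Hence $\cL_1(\bV)=\cL_2(\bV)$ if and only if $\cL_1^\perp(\bV)=\cL_2^\perp(\bV)$. We may therefore define $\cL^-$ by $(\cL^-)^\perp=(\cL^\perp)^+$.
\end{proof}

\section{Induction and imprimitivity}

In this section $P$ is any closed subgroup of $G$, $\cN$ is any object of $\cC_{\bX/P}$, and $\cM=\ind_P^G\cN$.

\subsection{Projectors on the induced module}\label{Proj}
We recall the construction of $\cM$ from \cite[\S\S2.2--2.3]{Ind}. For $\bU\in\Xw$ and $\bU$-small $H$, the coadmissible $\wD(\bU,H)$-module $\cM(\bU)$ is the finite direct sum
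\begin{equation}\label{Mackey}
\cM(\bU)=\bigoplus_{s\in H\backslash G/P}\wD(\bU,H)\wotimes{\wD(\bU,H\cap sPs^{-1})}[s]\cN(s^{-1}\bU),
\end{equation}
where $[s]$ denotes the twist by $s$. The restriction maps and the $G$-action are defined in such a way that $\alpha(n)=1\otimes[1]n$ is a continuous morphism $\alpha:\cN\to\cM$ of $P$-equivariant $\cD$-modules, and $1\otimes[s]n=s\alpha(n)$.

\begin{defn}
A \emph{block} is an open and closed subset $C\subseteq G$ with $CP=C$. For a block $C$, let $\cM_C(\bU)\subseteq\cM(\bU)$ be the closed $K$-span of the spaces $s\alpha(\cN(s^{-1}\bU))$ with $s\in C$.
\end{defn}

By the density in (F1), the summand of \eqref{Mackey} indexed by $s$ is $\cM_{HsP}(\bU)$. A given block $C$ satisfies $HC=C$ once $H$ is small enough, and then $\cM_C(\bU)$ is the sum of the summands with $s\in C$. Therefore
\[\cM(\bU)=\cM_C(\bU)\oplus\cM_{G\setminus C}(\bU).\]
Restriction maps send $\cM_C(\bU)$ into $\cM_C(\bV)$, and $g\cM_C(\bU)=\cM_{gC}(g\bU)$. So the projections onto the first summands define a continuous $\cD$-linear endomorphism $e_C$ of $\cM$, and
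\begin{equation}\label{rules}
ge_C=e_{gC}\,g,\qquad e_{C\sqcup C'}=e_C+e_{C'},\qquad e_G=1.
\end{equation}

\subsection{Subobjects stable under the projectors}
Let $\bU\in\Xw$, let $H$ be $\bU$-small and let $J=H\cap P$. Write $R=\wD(\bU,H)$ and $D=\wD(\bU,J)$, with the presentations in (F1), and put
\[N=\cN(\bU),\qquad M=\cM_{HP}(\bU)=R\wotimes{D}N.\]
For a closed $D$-submodule $N'\subseteq N$, let $\langle N'\rangle$ be the closed $K$-span of $H\alpha(N')$. It is an $R$-submodule of $M$.

\begin{lem}\label{Local}\,
\begin{enumerate}[(a)]
\item One has $\alpha^{-1}\langle N'\rangle=N'$. In particular, $\alpha$ is injective.
\item If a closed $R$-submodule $L\subseteq M$ is stable under $e_{H_mP}$ for all $m$, then $L=\langle\alpha^{-1}L\rangle$.
\end{enumerate}
\end{lem}
\begin{proof}
By the construction of $\wideparen{\otimes}$ in \cite[\S7.3]{AW} and by (F1),
\[M_m=R_m\otimes_{D_m}N_m=\bigoplus_{h\in H/JH_m}hN_m,\]
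and $\alpha$ is the limit of the inclusions $N_m\subseteq M_m$. Every $D_m$-submodule $S$ of $N_m$ satisfies $R_mS=\bigoplus_hhS$, so that
\begin{equation}\label{contract}
R_mS\cap N_m=S.
\end{equation}

(a) If $\alpha(n)\in\langle N'\rangle$, then for each $m$ the image of $n$ in $N_m$ lies in $R_mN'_m\cap N_m=N'_m$. Hence $n\in N'$. The reverse inclusion is clear.

(b) The map $M\to M_m$ intertwines $e_{H_mP}$ with the projection $M_m\to N_m$, as one checks on the elements $h\alpha(n)$, whose span is dense. So this projection preserves $L_m$. As $L_m$ is also $H$-stable, we get
\[L_m=R_mS_m,\quad\text{where }S_m:=L_m\cap N_m.\]
Let $S'_m$ be the $D_m$-span of the image of $S_{m+1}$ in $N_m$. The image of $L_{m+1}=R_{m+1}S_{m+1}$ generates $L_m$, so $R_mS'_m=L_m$, and \eqref{contract} gives $S'_m=S_m$. Thus the maps of Banach spaces $S_{m+1}\to S_m$ have dense image. By the topological Mittag-Leffler theorem, $\varprojlim S_m=\alpha^{-1}L$ has dense image in every $S_m$. The closed submodule $\langle\alpha^{-1}L\rangle$ of $L$ therefore generates every $L_m$, and so it equals $L$.
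\end{proof}

\begin{prop}\label{Imprim}
Suppose that $\cN$ is simple. If a subobject $\cL$ of $\cM$ is stable under $e_C$ for every block $C$, then $\cL=0$ or $\cL=\cM$.
\end{prop}
\begin{proof}
The spaces $\cN'(\bU)=\alpha^{-1}\cL(\bU)$ form a $P$-stable family of closed submodules of the $\cN(\bU)$. Lemma \ref{Local}(b), applied to $\cL(\bU)\cap\cM_{HP}(\bU)=e_{HP}\cL(\bU)$, gives
\begin{equation}\label{generated}
e_{HP}\cL(\bU)=\langle\cN'(\bU)\rangle\quad\text{for every $\bU$-small $H$}.
\end{equation}

We check that $\cN'$ satisfies \eqref{coh}. Let $\bV\subseteq\bU$, let $H$ be small for both, and let $N''\subseteq\cN'(\bV)$ be the closure of $\cD(\bV)\cdot\cN'(\bU)_{|\bV}$. This is a closed $\wD(\bV,H\cap P)$-submodule of $\cN(\bV)$. By \eqref{generated}, $\langle N''\rangle$ contains $e_{HP}\cL(\bU)_{|\bV}$. Since $\cL$ satisfies \eqref{coh} and $e_{HP}$ is continuous and $\cD$-linear, it follows that
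\[\alpha(\cN'(\bV))\subseteq e_{HP}\cL(\bV)\subseteq\langle N''\rangle.\]
Lemma \ref{Local}(a) now gives $\cN'(\bV)=N''$.

By Lemma \ref{Sub}, $\cN'$ is a subobject of $\cN$, so it is $\cN$ or $0$. In the first case the closed subspace $\cL(\bU)$ contains every $s\alpha(\cN(s^{-1}\bU))$, so $\cL=\cM$. In the second case, \eqref{generated} for the pair $(s^{-1}\bU,s^{-1}Hs)$ gives $e_{HsP}\cL(\bU)=0$ after translation by $s$. Summing over the double cosets, we find $\cL=0$.
\end{proof}

\section{Irreducibility of induced modules}

Let $\bY$ be a Zariski closed subset of $\bX$ and let $P$ be a closed subgroup of $G$ that preserves it. We use the convention $\dim\emptyset=-\infty$.

\subsection{Some elementary rigid analytic geometry}
Let $\bS_0$ and $\bS_1$ be disjoint Zariski closed subsets of an affinoid $\bU$. Their ideals are comaximal, so some $f\in\cO(\bU)$ equals $0$ on $\bS_0$ and $1$ on $\bS_1$. In the affinoid covering
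\begin{equation}\label{split}
\bU=\{|f|\geq|\pi|\}\cup\{|f|\leq|\pi|\},
\end{equation}
the first member misses $\bS_0$ and the second misses $\bS_1$. This yields an elementary variant of \cite[Theorem 2.1.17]{Ind}.

\begin{lem}\label{Separate}
Let $\bV\in\Xw$ satisfy \eqref{disjoint} and let $C$ be a block. Then $\bV$ has a finite affinoid covering in which every member misses $C\bY$ or misses $(G\setminus C)\bY$.
\end{lem}
\begin{proof}
For $(s,t)\in C\times(G\setminus C)$, use \eqref{split} to cover $\bV$ by two affinoids, one missing $s\bY$ and the other missing $t\bY$. Their stabilizers are open, so the same covering works for all pairs near $(s,t)$. By compactness, finitely many coverings serve all pairs. Each member of their common refinement misses $s\bY$ or $t\bY$ for every pair $(s,t)$. It therefore cannot meet both $C\bY$ and $(G\setminus C)\bY$.
\end{proof}

\begin{lem}\label{Generic}
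Let $\bU\in\Xw$ meet $\bY$, and put $d=\dim(\bU\cap\bY)$.
\begin{enumerate}[(a)]
\item To each Zariski closed $\bS\subseteq\bU$ with $\dim(\bS\cap\bY)<d$ one can attach an affinoid subdomain $\bW(\bS)$ of $\bU$ missing $\bS$, in such a way that every finite intersection of the $\bW(\bS)$ meets $\bY$.
\item Let $\Gamma\subseteq G$ be compact and let $\bZ\subseteq\bX$ be Zariski closed, with $\dim(\bU\cap\bY\cap g\bZ)<d$ for all $g\in\Gamma$. Then some affinoid subdomain of $\bU$ meets $\bY$ and misses $\Gamma\bZ$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Noether normalization \cite[\S6.1.2]{BGR} gives a finite injection of the Tate algebra $T_d$ into $\cO(\bU\cap\bY)$. The quotient of $\cO(\bU\cap\bY)$ by the ideal of $\bS$ has dimension less than $d$, so $T_d$ does not inject into it. Hence some $f\in\cO(\bU)$ vanishes on $\bS$ and restricts on $\bU\cap\bY$ to an element of $T_d$ of Gauss norm $1$. Put $\bW(\bS)=\{|f|\geq1\}$. A finite product of such elements of $T_d$ has Gauss norm $1$, so it has absolute value $1$ at some point of the polydisc, and then so does each factor. Any point of $\bU\cap\bY$ above that point lies in all the corresponding $\bW(\bS)$.

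(b) For $g\in\Gamma$, the affinoid $\bW(\bU\cap g\bZ)$ has open stabilizer, so it misses $g'\bZ$ for all $g'$ near $g$. By compactness, a finite intersection of these affinoids misses $\Gamma\bZ$.
\end{proof}

\subsection{The irreducibility criterion}
The assumptions of Theorem \ref{B} are in force in this subsection.

\begin{setup}\label{Hyp}\,
\begin{itemize}
\item Bernstein's inequality holds in $\cC_{\bX/G}$,
\item $\cN\in\cC^\bY_{\bX/P}$ is simple and weakly holonomic, and $\cM=\ind_P^G\cN$,
\item $\bV\in\Xw$ satisfies \eqref{disjoint}, and $\cN(\bV)\neq0$.
\end{itemize}
\end{setup}

\begin{lem}\label{StableOnV}
For every subobject $\cL$ of $\cM$ and every block $C$, one has $e_C\cL(\bV)\subseteq\cL(\bV)$.
\end{lem}
\begin{proof}
If $\bW\in\Xw$ misses $C\bY$, then $\cN(s^{-1}\bW)=0$ for all $s\in C$, so $e_C=0$ on $\cM(\bW)$. Likewise $e_C=1$ on $\cM(\bW)$ if $\bW$ misses $(G\setminus C)\bY$. Let $v\in\cL(\bV)$. On each member of the covering in Lemma \ref{Separate}, the section $e_Cv$ agrees with $0$ or with $v$. Since $\cL$ is a subsheaf, $e_Cv\in\cL(\bV)$.
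\end{proof}

\begin{thm}\label{Criterion}
Under Hypothesis \ref{Hyp}, the object $\cM$ is simple in $\cC_{\bX/G}$.
\end{thm}
\begin{proof}
We have $\cM(\bV)\neq0$ because $\alpha$ is injective, and $\cM$ is weakly holonomic by (F3). Let $\cL$ be a non-zero subobject of $\cM$, and take $\cL^-\subseteq\cL\subseteq\cL^+$ as in Proposition \ref{Extremal}.

Let $H$ be an open normal subgroup of $G$, and let $e_1,\ldots,e_r$ be the projectors attached to the left cosets of $HP$. By \eqref{rules} they are endomorphisms of $\cM$ in $\cC_{\bX/H}$, they are permuted by $G$, and their sum is $1$. Hence
\[\sum_ie_i\cL^+\supseteq\cL^+\qquad\text{and}\qquad\bigcap_ie_i^{-1}\cL^-\subseteq\cL^-\]
are $G$-stable subobjects of $\cM$ in $\cC_{\bX/H}$. Condition \eqref{coh} does not involve the group, so by Lemma \ref{Sub} they are subobjects in $\cC_{\bX/G}$. By Lemma \ref{StableOnV} and the exactness of $\Gamma(\bV,-)$, both have $\cL(\bV)$ as their space of sections over $\bV$. Since $\cL^+$ is maximal and $\cL^-$ is minimal, both inclusions are equalities. In other words, $\cL^+$ and $\cL^-$ are stable under the $e_i$.

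Every block is a union of cosets of $HP$ for some such $H$. So Proposition \ref{Imprim} applies, and each of $\cL^+$ and $\cL^-$ is $0$ or $\cM$. As $\cL\neq0$, we have $\cL^+=\cM$. Then $\cL^-(\bV)=\cL^+(\bV)\neq0$, so $\cL^-=\cM$ and therefore $\cL=\cM$.
\end{proof}

\subsection{Locally simple modules}\label{ProofA}
It remains to verify Hypothesis \ref{Hyp} in the situation of Theorem \ref{A}. The next lemma is the usual connectedness argument; compare \cite[Lemma 4.3.7]{AS} and \cite[Lemma 2.5.16]{Ind}.

\begin{lem}\label{LocSimple}
Let $\bY$ be non-empty and connected, and let $\cN\in\cC^\bY_{\bX/P}$ be locally simple. Then $\cN(\bW)\neq0$ for every $\bW\in\Xw$ that meets $\bY$, and $\cN$ is simple.
\end{lem}
\begin{proof}
Call $\bU\in\Xw$ \emph{elementary} if $\bU$ is connected and $\bU\cap\bY$ is connected or empty. Every $\bW\in\Xw$ has a finite covering by elementary affinoids: separate the connected components of $\bW\cap\bY$ by repeated use of \eqref{split}, and then pass to connected components. If $\bW$ meets $\bY$, then $\cN$ is simple, hence non-zero, on some member of this covering. So $\cN(\bW)\neq0$ by (F2).

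Let $\cN'$ be a subobject of $\cN$, and choose an admissible covering of $\bX$ by elementary affinoids $\bU_i$. On each $\bU_i$ that meets $\bY$, either $\cN'=0$ or $\cN'=\cN$. If $\bU_i\cap\bU_j$ meets $\bY$, then $\cN$ is non-zero there by the first paragraph, so the same alternative holds on $\bU_i$ and $\bU_j$. As $\bY$ is connected, one alternative holds on all $\bU_i$ that meet $\bY$. On the remaining $\bU_i$ the sheaf $\cN$ vanishes. Hence $\cN'=0$ or $\cN'=\cN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Choose $\bU\in\Xw$ with $\dim(\bU\cap\bY)=\dim\bY>\dim\bZ$. Lemma \ref{Generic}(b), with $\Gamma=G$, gives $\bV\in\Xw$ which meets $\bY$ and misses $G\bZ$. Since $P=G_\bY$, condition \eqref{selfint} shows that $\bV$ satisfies \eqref{disjoint}. By Lemma \ref{LocSimple}, $\cN$ is simple and $\cN(\bV)\neq0$. Now apply Theorem \ref{Criterion}.
\end{proof}

\subsection{A complement on irreducible supports}\label{ProofC}
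Theorem \ref{C} follows at once from Theorem \ref{Criterion} and the following statement.

\begin{prop}
If $\bY$ is irreducible and $P=G_\bY$, then some $\bV\in\Xw$ meets $\bY$ and satisfies \eqref{disjoint}.
\end{prop}
\begin{proof}
By \cite[\S2.2]{Conrad}, $\bY$ is equidimensional and its proper Zariski closed subsets have smaller dimension. In particular,
\begin{equation}\label{small}
\dim(\bY\cap g\bY)<\dim\bY\quad\text{for all }g\in G\setminus P.
\end{equation}
Shrinking around a smooth point of the reduced space $\bY$, choose $\bU\in\Xw$ such that $\bU\cap\bY$ is non-empty, smooth and connected. Its ideal $I=(f_1,\ldots,f_k)$ in $\cO(\bU)$ is then prime.

By the definition of a continuous action, the action of $G_\bU$ on $\cO(\bU)$ is continuous for the operator norm. It is therefore analytic \cite[III, \S8.1, Theorem 1]{Bourbaki}. Thus there is a $\mathbb{Q}_p$-linear map $\xi\mapsto\delta_\xi$ from $\fr{g}=\mathrm{Lie}(G)$ to the bounded derivations of $\cO(\bU)$, such that $\exp\xi$ acts by $\exp\delta_\xi$ for small $\xi$. Put $\fr{q}=\{\eta\in\fr{g}:\delta_\eta I\subseteq I\}$, and fix a complement $\fr{c}$ to $\fr{q}$ together with the maximum norm for some basis of $\fr{c}$. For small $\eta\in\fr{q}$, the element $\exp\eta$ preserves $\bU\cap\bY$, so it lies in $P$ by \eqref{small}.

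Let $\xi\in\fr{c}$ have norm $1$. Some $\delta_\xi f_i$ lies outside the prime ideal $I$, so Lemma \ref{Generic}(a) applies to the common zero set $\bS_\xi$ of the $\delta_\xi f_i$. On the affinoid $\bW(\bS_\xi)$, the function $\max_i|\delta_\xi f_i|$ has a positive lower bound, and this bound persists when $\xi$ is perturbed slightly. Since the unit sphere of $\fr{c}$ is compact, we obtain $c>0$ and an affinoid subdomain $\bW\subseteq\bU$ meeting $\bY$ such that
\[\max_i|(\delta_\xi f_i)(y)|\geq c\|\xi\|\quad\text{for all }y\in\bW\text{ and }\xi\in\fr{c}.\]
For small $\xi\in\fr{c}$, the functions $\exp(\delta_\xi)f_i=f_i+\delta_\xi f_i+O(\|\xi\|^2)$ vanish on $\bU\cap(\exp\xi)\bY$. If $\xi$ is small enough and non-zero, then the estimate shows that they have no common zero on $\bW\cap\bY$.

The products $\exp\xi\exp\eta$, with $\xi\in\fr{c}$ and $\eta\in\fr{q}$ small, fill a neighbourhood of $1$ in $G$. So there is an open subgroup $H\subseteq G_\bW$ such that $\bW\cap\bY\cap h\bY=\emptyset$ for all $h\in H\setminus P$. Translating by $H$, we see that \eqref{disjoint} holds on $\bW$ for all $s,t\in HP$. Finally, by \eqref{small} and Lemma \ref{Generic}(b), some affinoid subdomain $\bV\subseteq\bW$ meets $\bY$ and misses $(G\setminus HP)\bY$. This $\bV$ satisfies \eqref{disjoint}.
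\end{proof}

\end{document}
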